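\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\nm[1]{\lVert#1\rVert}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Regularity of Graphs and Designs with the Most Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A design with $v$ points, block size $k$ and average replication $r$ is D-optimal if its incidence graph has as many spanning trees as possible. We show that there is an absolute constant $C$ such that the replications of a D-optimal design differ by at most one whenever $r\ge C$ and $v\ge C\max\{r,k\}$. We deduce the John--Mitchell conjecture on D-optimal designs for $r\ge C$ and $v\ge C(rk)^2$, and Boesch's conjecture that graphs with the most spanning trees are almost regular, for average degrees between $C$ and $n/C$. A linear programming bound then shows that generalized polygons of large order are optimal among all competitors, regular or not.
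\end{abstract}

\section{Introduction}

For a graph $G$, let $\tau(G)$ denote the number of spanning trees. A simple graph is \textit{$t$-optimal} if it maximizes $\tau$ among the simple graphs with the same numbers of vertices and edges.

A conjecture of Boesch, discussed in the survey of Boesch, Satyanarayana, and Suffel~\cite{bss}, asserts that a $t$-optimal graph with at least as many edges as vertices is \textit{almost regular}, that is, its degrees differ by at most one. The evidence comes from the two ends of the range. Boesch, Li, and Suffel~\cite{bls} treated graphs with $n$ vertices and at most $n+2$ edges. Cheng~\cite{cheng81} proved that regular complete multipartite graphs are $t$-optimal. Petingi and Rodriguez~\cite{pr} extended this to the almost regular ones, and dealt with large graphs whose complements have at most $3n/2$ edges.

The same problem arises in statistics. As shown by Gaffke~\cite{gaffke}, a block design is D-optimal exactly when its incidence graph has the most spanning trees. In 1977, John and Mitchell~\cite{jm} conjectured that optimal designs are regular graph designs whenever such designs exist. In particular, their incidence graphs should be semiregular. The conjecture fails for the A- and E-criteria; see Jones and Eccleston~\cite{je} and Bailey and Cameron~\cite{bc}. For the D-criterion, Cheng~\cite{cheng92} proved it when the number of points is fixed and the number of blocks is large. To our knowledge, this case and Boesch's conjecture are open in general.

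Building on work of Nozaki~\cite{nozaki}, Lato~\cite{lato} bounded the order of a semiregular bipartite graph in terms of its second eigenvalue. Her idea is to expand a test polynomial in the orthogonal polynomials of the biregular tree. These count nonbacktracking walks, so every term with a nonnegative coefficient can be discarded.

In this paper, we apply that idea to the determinant and the inverse of the Laplacian of an equireplicate design. It shows that the inverse has diagonal entries at least as large as in the tree, up to a small error. For irregular designs, a direct expansion in short walks gives a similar bound, which is the one used in Theorems~\ref{rep} and~\ref{boesch}. Exchanging points between blocks shows that in an optimal design these entries cannot be much larger. Comparing the lower and upper estimates, we find an absolute constant $C$ with the following properties. If a D-optimal design has $v$ points, block size $k$ and average replication $r$, and
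\[ r\ge C,\qquad v\ge C\max\{r,k\}, \]
then its replications differ by at most one (Theorem~\ref{rep}). If $r$ is an integer and also $v\ge C(rk)^2$, then it is a regular graph design (Theorem~\ref{JM}). Every $t$-optimal graph on $n$ vertices whose average degree $d$ satisfies
\[ C\le d\le n/C \]
is almost regular (Theorem~\ref{boesch}). These statements are exact, and $C$ does not depend on $k$. They do not settle the two conjectures in full: small replications and dense designs remain open, and we have not computed $C$.

Once semiregularity is known, linear programming identifies optimal designs. We will show that the graphs attaining Lato's bound are optimal in the range above. In particular, the incidence graphs of projective planes of large order are $t$-optimal.

Several ingredients come from elsewhere. McKay~\cite{mckay} and Chung and Yau~\cite{cy} bounded the number of spanning trees of a regular graph by comparison with the tree. The use of Hermite interpolation follows Cohn and Kumar~\cite{ck}. Exchanges are a standard way to search for good designs~\cite{je}, and rewiring an extremal graph to control its girth goes back to Erd\H{o}s and Sachs~\cite{es}.

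\section{Preliminaries}

A \textit{design} consists of $v\ge2$ points and $b$ blocks, each block being a multiset of $k\ge2$ points. Let $N$ be the $v\times b$ incidence matrix. The \textit{incidence graph} is the bipartite multigraph with biadjacency matrix $N$, and its edges $e=(a,B)$ are called \textit{flags}. The \textit{replication} $r_a$ is the valency of the point $a$, and $r=bk/v$ is the average replication. The \textit{concurrence} of distinct points $a$ and $c$ is $\lambda_{ac}=(NN^T)_{ac}$.

A design is \textit{binary} if no block repeats a point, and \textit{equireplicate} if all replications equal $r$. A \textit{regular graph design} is a binary equireplicate design whose concurrences differ by at most one.

We identify each point with a standard basis vector. Let $m_B$ be the mean of the $k$ entries of the block $B$, and for a flag $e=(a,B)$ put $y_e=a-m_B$. The \textit{information matrix} is
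\[ L=\mathrm{diag}(r_a)-\tfrac1k NN^T=\sum_e y_ey_e^T. \]
We write $\det L$ for its determinant on the vectors with sum zero. By the matrix-tree theorem and a Schur complement, the incidence graph has $k^b\det L/v$ spanning trees. A design is \textit{D-optimal} if it maximizes $\det L$ among all designs with the same $v$, $b$ and $k$. For $r\ge2$ a connected design exists, so D-optimal designs are connected. When $k=2$, a design is a multigraph, possibly with loops, and $2L$ is its Laplacian.

For a connected design, let $L^+$ be the pseudoinverse of $L$, and give the vectors with sum zero the inner product $\ip xy=x^TL^+y$. Then $\ip{La}{x}=x(a)$, and
\begin{equation}\label{basic}
\sum_{e\in B}y_e=0,\quad \sum_{e\ni a}y_e=La,\quad \sum_e\nm{y_e}^2=v-1,\quad \sum_e\ip{y_e}{x}^2=\nm x^2 .
\end{equation}
Let $\pi$ be the probability vector with $\pi(a)=r_a/(vr)$. When a probability vector $\xi$ appears in an inner product, it stands for $\xi-\pi$. We set $g_a=\nm a^2$.

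We use $\E$ for the mean over a uniformly random flag $e'=(c,B')$, and put $\bar g=\E g_c$. Both $c$ and $m_{B'}$ have mean $\pi$, so their inner products with a fixed vector have mean zero.

Adding a symmetric matrix $\Delta$ with zero row sums to $L$ multiplies $\det L$ by $\det(I+M)$, where $M=\Delta L^+$ is self-adjoint for our inner product. In particular, the factor is
\begin{align}
(1+\nm x^2)(1-\nm y^2)+\ip xy^2 &\qquad\text{if }\Delta=xx^T-yy^T,\label{det1}\\
(1+\ip xy)^2-\nm x^2\nm y^2 &\qquad\text{if }\Delta=xy^T+yx^T.\label{det2}
\end{align}
All constants implied by $O(\cdot)$ are absolute, and $C$ denotes a sufficiently large absolute constant.

We need one result on orthogonal polynomials, which is Theorem~3.1 of~\cite{ck}.

\begin{prop}[Cohn and Kumar~\cite{ck}]\label{CK}
Let $p_0,p_1,\ldots$ be monic orthogonal polynomials and let $\beta$ be real. Let $\theta_1<\cdots<\theta_j$ be the zeros of $p_j+\beta p_{j-1}$, which are real and simple. For $i<j$, the product $(z-\theta_1)\cdots(z-\theta_i)$ has positive coefficients in terms of $p_0,\ldots,p_i$.
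\end{prop}

\section{Orthogonal polynomials}

In this section and the next, $r$ is an integer and $q=(r-1)(k-1)\ge2$. Following Lato~\cite{lato}, define
\[ P_0=1,\quad P_1=z-r,\quad P_2=(z-r-k+2)P_1-r(k-1), \]
\[ I_0=1,\quad I_1=z-r-k+1, \]
and continue both sequences by $p_{i+1}=(z-r-k+2)p_i-qp_{i-1}$.

In an equireplicate design, the entries of $P_i(NN^T)$ and $I_i(NN^T)N$ count the nonbacktracking walks of lengths $2i$ and $2i+1$ that start at a point. Here a walk is nonbacktracking if it never uses the same flag twice in succession. On the $(r,k)$-biregular tree these are distance matrices. It follows that $P_iP_j$ and $zI_iI_j$ are nonnegative combinations of $P_0,P_1,\ldots$.

Let $\mu$ be the spectral measure of $NN^T$ at a point of the tree. The tree has spectral radius $\sqrt{r-1}+\sqrt{k-1}$, so $\mu$ is supported in
\[ S=\bigl[0,\;rk-(\sqrt q-1)^2\bigr]. \]
Counting the vertices at a given distance from the point gives
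\[ \int P_iP_j\,d\mu=P_i(rk)\,\delta_{ij},\qquad \int I_iI_j\,z\,d\mu=rI_i(rk)\,\delta_{ij}, \]
and $P_i(rk)\ge q^i$. A distance matrix of the tree has norm at most its row sum, so $|P_i|\le P_i(rk)$ on the support of $\mu$.

Let $Q_j=P_0+\cdots+P_j$ and $J_j=I_0+\cdots+I_j$. For any polynomial $p$ of degree at most $j$,
\begin{equation}\label{kernel}
\int Q_j\,p\,d\mu=p(rk),\qquad \int J_j\,p\,z\,d\mu=r\,p(rk).
\end{equation}
Hence the $Q_j$ are the monic orthogonal polynomials for $(rk-z)\,d\mu$, and the $J_j$ are those for $z(rk-z)\,d\mu$. The zeros of all four families lie in $S$.

\section{Linear programming bound for spanning trees}

For an integer $\ell\ge2$ and a real number $\alpha\ge1$, set
\[ \Pi_{\ell,\alpha}=\begin{cases}\bigl(Q_j+(\alpha-1)Q_{j-1}\bigr)^2&\text{if }\ell=2j,\\[2pt] z\bigl(J_j+(\alpha-1)J_{j-1}\bigr)^2&\text{if }\ell=2j+1.\end{cases} \]
This polynomial has degree $\ell$, and its zeros are real and less than $rk$.

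\begin{lem}\label{hermite}
Let $f$ be a function on $(-\infty,rk)$ whose derivatives of all positive orders are positive. Let $h=\sum_{i<\ell}h_iP_i$ interpolate $f$ at the zeros of $\Pi_{\ell,\alpha}$, counted with multiplicity. Then $h\le f$ on $[0,rk)$, and $h_i\ge0$ for $i\ge1$.
\end{lem}

\begin{proof}
By the remainder formula, $f(z)-h(z)$ is a positive multiple of $\Pi_{\ell,\alpha}(z)$, which is nonnegative for $z\ge0$.

Let $p$ be the polynomial that is squared in $\Pi_{\ell,\alpha}$, with zeros $\theta_1<\cdots<\theta_j$. Write $h$ in Newton form for the nodes $\theta_1,\theta_1,\ldots,\theta_j,\theta_j$, preceded by $0$ if $\ell$ is odd. Apart from the constant term, the coefficients are divided differences of positive order, so they are positive. Each multiplies a product of two polynomials of the form $(z-\theta_1)\cdots(z-\theta_i)$ with $0\le i\le j$, with an extra factor $z$ if $\ell$ is odd.

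By Proposition~\ref{CK}, or directly when $i=j$, these polynomials are nonnegative combinations of the $Q_s$ if $\ell$ is even, and of the $J_s$ if $\ell$ is odd. They are therefore nonnegative combinations of the $P_s$ or the $I_s$, respectively, and the product rules of the last section finish the proof.
\end{proof}

Call a connected equireplicate design \textit{extremal} of type $(\ell,\alpha)$ if its incidence graph has the following properties. The girth is at least $2\ell$. Whenever the distance from a point to a vertex has the same parity as $\ell$, it is at most $\ell$. When it equals $\ell$, there are exactly $\alpha$ shortest paths. The distance-biregular graphs attaining the bounds in~\cite{lato} are of this kind.

\begin{thm}\label{lp}
An extremal design maximizes $\det L$ among the equireplicate designs with the same $v$, $b$ and $k$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{hermite} to $f(z)=-\log(r-z/k)$. Take any connected equireplicate design, and let $rk=z_1>z_2\ge\cdots\ge z_v\ge0$ be the eigenvalues of $NN^T$. Then
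\[ -\log\det L=\sum_{s\ge2}f(z_s)\ge\sum_{i<\ell}h_i\tr P_i(NN^T)-h(rk)\ge vh_0-h(rk). \]

For the extremal design, the traces with $1\le i<\ell$ vanish because of the girth. Moreover, $(P_j+\alpha Q_{j-1})(NN^T)$ for $\ell=2j$, or $(I_j+\alpha J_{j-1})(NN^T)N$ for $\ell=2j+1$, has all entries equal to $\alpha$. Thus $z_2,\ldots,z_v$ are zeros of $\Pi_{\ell,\alpha}$, and both inequalities are equalities.
\end{proof}

We also need a version for a single point. Put
\[ g^*=\frac1r+\frac1{q-1},\qquad j=\lceil\log_q v\rceil. \]

\begin{lem}\label{local}
In a connected equireplicate design, every point $a$ has $g_a\ge g^*-O(j/(vr))$. If $a$ lies on a cycle of length $2i$ in the incidence graph, then
\[ g_a\ge g^*+\frac{q^{-i}}r-O\Bigl(\frac j{vr}\Bigr). \]
\end{lem}

\begin{proof}
Let $f(z)=k/(rk-z)$. Since $q\ge\max\{2,rk/4\}$, we have $f=O(1/r)$ on $S$. On the tree, the function with value $g^*q^{-i}$ at distance $2i$ from a point is square-summable, and $rI-NN^T/k$ maps it to the indicator of that point. Hence $\int fP_i\,d\mu=g^*q^{-i}P_i(rk)$.

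The interpolant of $f$ at the zeros of $\Pi_{2j,1}=Q_j^2$ is
\[ h=f\cdot\bigl(1-Q_j^2/Q_j(rk)^2\bigr). \]
By~\eqref{kernel}, $\int Q_j^2\,d\mu=Q_j(rk)$, and this is at least $q^j\ge v$. Using $|P_i|\le P_i(r k)$ on the support of $\mu$, we get, for all $i\ge0$,
\[ h_i=\frac1{P_i(rk)}\int hP_i\,d\mu=g^*q^{-i}+O\Bigl(\frac1{vr}\Bigr). \]
Also, $h(rk)=2\sum_\theta f(\theta)=O(j/r)$, where $\theta$ runs over the zeros of $Q_j$. The spectral decomposition and Lemma~\ref{hermite} now give
\[ g_a=L^+_{aa}\ge h(NN^T)_{aa}-\frac{h(rk)}v=h_0+\sum_{i\ge1}h_iP_i(NN^T)_{aa}-O\Bigl(\frac j{vr}\Bigr). \]
Every term of the sum is nonnegative. If $a$ lies on a cycle of length $2i$, then the $i$-th term is at least $h_i$, and $g^*\ge1/r$.
\end{proof}

\section{Replications of optimal designs}

We now allow irregular designs and real $r$. Throughout this section, the design is D-optimal, $r\ge C$ and $v\ge C\max\{r,k\}$. Set
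\[ \omega=1-\frac1k,\qquad\gamma=\frac1{\omega r},\qquad\gamma_a=\frac1{\omega r_a},\qquad\varepsilon=\frac1{\sqrt r}+\frac{r+k}v. \]
Then $1/r\le\gamma\le2/r$ and $\gamma/v=O(\varepsilon\gamma^2)$, and $\varepsilon$ is small when $C$ is large.

For a flag $e=(a,B)$, let $x_e$ be the mean of the other $k-1$ entries of $B$. Then $m_B=a/k+\omega x_e$ and $\E x_{e'}=\pi$. Replacing $a$ by a point $w$ in this flag adds
\begin{equation}\label{move}
\omega(w-x_e)(w-x_e)^T-\omega(a-x_e)(a-x_e)^T
\end{equation}
to $L$.

Let $p_a$ be the mean of $x_e$ over the flags at $a$, and put $t_a=\ip a{p_a}$ and $\bar t=\E t_c$. For probability vectors $\xi$ and $\zeta$, define
\[ T\xi=\sum_a\xi(a)p_a,\qquad[\xi,\zeta]=\sum_a\gamma_a\xi(a)\zeta(a)\ge0. \]
By~\eqref{basic}, $a-p_a=\gamma_aLa$. Since $\gamma_a\pi(a)=\gamma/v$, this yields
\begin{equation}\label{one}
\ip\xi\zeta=[\xi,\zeta]+\ip{T\xi}\zeta-\gamma/v .
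\end{equation}
Applying the same identity to the second argument gives
\begin{equation}\label{two}
\ip\xi\zeta=[\xi,\zeta]+[T\xi,\zeta]+\ip{T\xi}{T\zeta}-2\gamma/v .
\end{equation}
In particular,
\begin{equation}\label{gt}
g_a=\gamma_a+t_a-\frac\gamma v,\qquad t_a\ge\nm{p_a}^2-\frac\gamma v\ge[p_a,p_a]+\nm{Tp_a}^2-\frac{3\gamma}v .
\end{equation}
The last inequality plays the role of Lemma~\ref{local} for irregular designs: we expand in short walks and discard nonnegative terms.

\begin{lem}\label{apriori}
For all probability vectors $\xi,\zeta$, points $a$, flags $e=(a,B)$, and distinct points $u,w$:
\begin{enumerate}[label=(\alph*)]
\item $\nm\xi^2=O(\gamma)$ and $\ip\xi\zeta\ge-O(\gamma^2)$;
\item $g_a=\gamma+O(\gamma^2)$ and $\gamma_a=\gamma+O(\gamma^2)$;
\item $\ip a{x_e}=O(\gamma^2)$ and $\nm{x_e}^2=\gamma/(k-1)+O(\gamma^2)$;
\item $\ip uw=O(\gamma^{3/2})$;
\item $t_a\ge\gamma^2/k+\nm{Tp_a}^2-O(\varepsilon\gamma^2)$.
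\end{enumerate}
\end{lem}

\begin{proof}
The change~\eqref{move} cannot increase $\det L$. So by~\eqref{det1}, for every flag $e=(a,B)$ and every point $w$,
\begin{equation}\label{far}
\nm{w-x_e}^2\bigl(1-\omega\nm{a-x_e}^2\bigr)\le\nm{a-x_e}^2 .
\end{equation}
Since $y_e=\omega(a-x_e)$, Equation~\ref{basic} provides a flag with $\nm{a-x_e}^2\le\gamma/\omega$. For this flag, \eqref{far} places every point within squared distance $4\gamma$ of $x_e$. By convexity, any two probability vectors are at squared distance $O(\gamma)$. This proves the first part of (a), and turns~\eqref{far} into
\[ g_w-2\ip w{x_e}\le g_a-2\ip a{x_e}+O(\gamma^2). \]

Averaging over $e$ gives $g_w\le\bar g-2\bar t+O(\gamma^2)$. By~\eqref{gt}, every $t_a$ is at least $-\gamma/v$, so $g_w\le\bar g+O(\gamma^2)$. Averaging instead over $w$, with distribution $\pi$, gives
\[ \bar g\le g_a-2\ip a{x_e}+O(\gamma^2). \]
Together these show that $\ip a{x_e}\le O(\gamma^2)$ for every flag. Hence $t_a=O(\gamma^2)$ and $g_a=\bar g+O(\gamma^2)$. Since $\E\gamma_c=\gamma$, part (b) follows from~\eqref{gt}.

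Again by~\eqref{gt}, $\nm{p_a}^2$ and $[p_a,p_a]$ are $O(\gamma^2)$. Thus $\nm{T\xi}=O(\gamma)$ for every probability vector $\xi$, and~\eqref{two} gives the second part of (a). This in turn gives the first part of (c). The bound on $[p_u,p_u]$ implies $p_u(w)=O(\sqrt\gamma)$, so~\eqref{two} also gives (d).

Next, $\nm{m_B}^2$ is the mean of $\ip a{m_B}=g_a/k+\omega\ip a{x_e}$ over the flags of $B$, so it equals $\gamma/k+O(\gamma^2)$. Comparing with $\nm{m_B}^2=g_a/k^2+\omega^2\nm{x_e}^2+O(\gamma^2)$ proves the rest of (c).

Finally, the entries of $p_a$ are integer multiples of $1/((k-1)r_a)=\gamma_a/k$, and they sum to one. So their squares sum to at least $\gamma_a/k$. By (b), $[p_a,p_a]\ge\gamma^2/k-O(\gamma^3)$, and (e) follows from~\eqref{gt}.
\end{proof}

It is tempting to move a flag directly from a point $u$ of large replication to a point $w$ of small replication. The effect of that move depends on the short cycles through both $u$ and $w$, which we cannot control. We therefore route the move through a random flag.

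\begin{lem}\label{master}
Let $e=(u,B)$ be a flag and $w$ a point. Put $\chi=1$ if $w\ne u$, and $\chi=0$ otherwise. Then
\[ g_w-g_u+2\ip u{x_e}+2\bar t\le\Bigl(\omega\chi+\frac4k+O(\varepsilon)\Bigr)\gamma^2 . \]
\end{lem}

\begin{proof}
Let $e'=(c,B')$ be a random flag, and write $x=x_e$, $x'=x_{e'}$ and $\xi*\zeta=\xi\zeta^T+\zeta\xi^T$. Replace $u$ by $c$ in $e$, and replace $c$ by $w$ in $e'$. If $B'\ne B$, then by~\eqref{move} this adds $\omega(\Delta_1+\Delta_2-\Delta_3)$ to $L$, where
\[ \Delta_1=ww^T-uu^T,\qquad\Delta_2=(u-c)*x,\qquad\Delta_3=(w-c)*x' . \]
In these formulas, $\pi$ has been subtracted from each of $u,w,c,x,x'$.

For every $e'$, put $M_i=\Delta_iL^+$ and $M=\omega(M_1+M_2-M_3)$. This operator has bounded rank and norm $O(\gamma)$. If $B'\ne B$, then $\det(I+M)\le1$ by optimality, and taking logarithms gives
\[ \tr M\le\tfrac12\tr M^2+O(\gamma^3). \]
The event $B'=B$ has probability $k/(vr)=O(\varepsilon\gamma)$, and both traces are always $O(\gamma)$. Therefore
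\begin{equation}\label{avg}
\E\tr M\le\tfrac12\E\tr M^2+O(\varepsilon\gamma^2).
\end{equation}
Since $c$ and $x'$ have mean $\pi$, and $\E\ip c{x'}=\bar t$, the left side is
\[ \omega\bigl(g_w-g_u+2\ip ux+2\bar t\bigr). \]

To estimate the right side, fix a probability vector $\xi$. The quantities $\ip\xi c$ and $\ip\xi{x'}$ have mean zero, and are at least $-O(\gamma^2)$ by Lemma~\ref{apriori}(a). So their mean absolute values are $O(\gamma^2)$. Also, $\ip ux$ and $\ip c{x'}$ are $O(\gamma^2)$. By Lemma~\ref{apriori}(b) and (c),
\begin{align*}
\tr M_1^2&=\chi\bigl(g_u^2+g_w^2-2\ip uw^2\bigr)\le2\chi\gamma^2+O(\gamma^3),\\
\E\tr M_2^2&=2\,\E\bigl(\nm{u-c}^2\nm x^2+\ip{u-c}x^2\bigr)\le\frac{4\gamma^2}{k-1}+O(\gamma^3),
\end{align*}
and $\E\tr M_3^2$ has the same bound as $\E\tr M_2^2$. The cross terms are
\begin{align*}
\tr M_1M_2&=2\chi\bigl(\ip w{u-c}\ip wx-\ip ux\ip u{u-c}\bigr),\\
\tr M_1M_3&=2\chi\bigl(\ip w{x'}\ip w{w-c}-\ip u{x'}\ip u{w-c}\bigr),\\
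\tr M_2M_3&=2\bigl(\ip x{x'}\ip{u-c}{w-c}+\ip{u-c}{x'}\ip x{w-c}\bigr).
\end{align*}
In each product that is present, the first factor has mean absolute value $O(\gamma^{3/2})$, where the very first uses Lemma~\ref{apriori}(d). The second factor is $O(\gamma)$. Hence
\[ \tfrac12\E\tr M^2\le\omega^2\Bigl(\chi+\frac4{k-1}\Bigr)\gamma^2+O(\gamma^{5/2}). \]
Substituting in~\eqref{avg} and dividing by $\omega$ proves the lemma.
\end{proof}

\begin{thm}\label{rep}
If $r\ge C$ and $v\ge C\max\{r,k\}$, then the replications of every D-optimal design differ by at most one. In particular, if $r$ is an integer, then the incidence graph is semiregular.
\end{thm}

\begin{proof}
Let $u$ and $w$ be distinct points. Average Lemma~\ref{master} over the flags at $u$, and use~\eqref{gt} to get
\[ \gamma_w-\gamma_u+t_u+t_w+2\bar t\le\Bigl(\omega+\frac4k+O(\varepsilon)\Bigr)\gamma^2 . \]
By Lemma~\ref{apriori}(e), $t_u+t_w+2\bar t\ge(4/k-O(\varepsilon))\gamma^2$. Also,
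\[ \gamma_w-\gamma_u=\omega\gamma_u\gamma_w(r_u-r_w),\qquad\gamma_u\gamma_w=\gamma^2(1+O(\gamma)). \]
Thus $r_u-r_w\le1+O(\varepsilon)<2$.
\end{proof}

The case $w=u$ of Lemma~\ref{master} controls the concurrences.

\begin{prop}\label{conc}
If $r\ge Ck^4$ and $v\ge Crk^2$, then every D-optimal design is binary and has all concurrences at most one.
\end{prop}

\begin{proof}
The hypotheses make $k^2\varepsilon$ small. By Lemmas~\ref{master} and~\ref{apriori}(e), every flag $e=(u,B)$ satisfies
\[ \ip u{x_e}\le\gamma^2/k+O(\varepsilon\gamma^2). \]
The same bound then holds for $t_u$, so $\nm{Tp_u}^2=O(\varepsilon\gamma^2)$ by Lemma~\ref{apriori}(e). By convexity, $\nm{T^2\xi}^2=O(\varepsilon\gamma^2)$ for every probability vector $\xi$. Two applications of~\eqref{two} now give
\[ [u,x_e]+[p_u,x_e]\le\ip u{x_e}-\ip{T^2u}{T^2x_e}+4\gamma/v\le\gamma^2/k+O(\varepsilon\gamma^2). \]

If $u$ were repeated in $B$, then $[u,x_e]\ge\gamma_u/(k-1)$, which is too large. So the design is binary, and
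\[ [p_u,x_e]=\frac1{k-1}\sum_{c\in B\setminus\{u\}}\frac{\gamma_u\gamma_c}k\lambda_{uc}. \]
The $k-1$ positive integers $\lambda_{uc}$ therefore sum to at most $k-1+O(k^2\varepsilon)<k$, and so each equals one.
\end{proof}

\begin{thm}\label{boesch}
Let $C\le d\le n/C$. Every multigraph with the most spanning trees among those with $n$ vertices and $dn/2$ edges is simple and almost regular. Consequently, every $t$-optimal graph with these parameters is almost regular.
\end{thm}

\begin{proof}
The first claim is the case $k=2$ of Theorem~\ref{rep} and Proposition~\ref{conc}, after enlarging $C$. It shows that the maximum over simple graphs equals the maximum over multigraphs, which gives the second claim.
\end{proof}

\section{Girth and optimal designs}

For equireplicate designs we can do without the error $\varepsilon$. The next lemma is the counterpart of Lemma~\ref{local}, and it does not require $r$ to be large.

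\begin{lem}\label{switch}
Suppose $q\ge2$ and $vr\ge C$. If a connected design maximizes $\det L$ among the equireplicate designs with its parameters, then every point $w$ satisfies
\[ g_w+\bar g\le2g^*+O\bigl(1/(vr)\bigr). \]
\end{lem}

\begin{proof}
For a flag $e=(a,B)$, put $\sigma_e=\ip a{m_B}$. The mean of $\sigma_e$ over the flags of $B$ is $\nm{m_B}^2$. By~\eqref{basic}, its mean over the flags at $a$ is $g_a-(1-1/v)/r$.

Choose $e=(a,B)$ to maximize $\sigma_e$, and let $s=\sigma_e+\E\sigma_{e'}$. Then $0\le\sigma_e\le s$ and
\begin{equation}\label{gs}
g_w+\bar g\le s+2/r\qquad\text{for every point }w.
\end{equation}
For a random flag $e'=(c,B')$, set
\[ X=\ip{a-c}{m_B-m_{B'}},\qquad Y=\nm{a-c}^2,\qquad Z=\nm{m_B-m_{B'}}^2 . \]
Then $\E X=s$, $\E Y\le s+2/r$ and $\E Z\le s$. Also, $|X|=O(1+s)$ by~\eqref{gs}.

If $B'\ne B$, exchanging $a$ and $c$ between the two blocks preserves the replications. It adds $xy^T+yx^T$ to $L$, where $x=a-c$ and $y=m_B-m_{B'}-x/k$. By~\eqref{det2} and optimality,
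\[ 2X+X^2\le Y(Z+2/k). \]
This is trivially true if $B'=B$. Taking means gives
\begin{equation}\label{mean}
2s+s^2+\Var X\le(s+2/r)(s+2/k)+\Cov(Y,Z).
\end{equation}

We claim that the covariance is almost cancelled by the variance. Let $U=\E(X\mid c)$ and $W=\E(X\mid B')$. Given $c$, the mean of $m_{B'}$ is $c-Lc/r$. Given $B'$, the mean of $c$ is $m_{B'}$. Up to additive constants, therefore,
\[ Y=U-\ip{y_e}c-\delta_{ac}/r,\qquad Z=W+\ip{y_e}{m_{B'}} . \]
So $Y+Z$ differs by a constant from $U+W-R$, where $R=\ip{y_e}{y_{e'}}+\delta_{ac}/r$.

Since $y_ey_e^T\preceq L$, we have $\nm{y_e}\le1$, and~\eqref{basic} gives $\Var R=O(1/(vr))$. Regarding $U$ as a vector indexed by the points, \eqref{basic} also gives
\[ \E y_{e'}=0,\qquad\E\bigl(W\ip{y_e}{y_{e'}}\bigr)=0,\qquad\E\bigl(U\ip{y_e}{y_{e'}}\bigr)=\frac{y_e^TU}{vr}. \]
The event $c=a$ has probability $1/v$, and $U$ and $W$ are $O(1+s)$. It follows that $\Cov(U+W,R)=O((1+s)/(vr))$. As $\Var(U+W)\le4\Var X$, we obtain
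\[ \Cov(Y,Z)\le\tfrac14\Var(Y+Z)\le\Var X+O\Bigl(\frac{1+s}{vr}\Bigr). \]

Equation~\ref{mean} now becomes
\[ 2s\,\frac{q-1}{rk}\le\frac4{rk}+O\Bigl(\frac{1+s}{vr}\Bigr). \]
Since $(q-1)/(rk)\ge1/6$ and $vr$ is large, $s\le2/(q-1)+O(1/(vr))$. The lemma follows from~\eqref{gs}.
\end{proof}

\begin{thm}\label{girth}
Suppose $q\ge2$. Let a connected design maximize $\det L$ among the equireplicate designs with its parameters, and let its incidence graph have girth $2i$. Then
\[ q^i\ge\frac v{C\lceil\log_qv\rceil}. \]
\end{thm}

\begin{proof}
The claim is trivial when $vr$ is bounded. Otherwise, let $w$ be a point on a cycle of length $2i$, and let $j=\lceil\log_qv\rceil$. By Lemma~\ref{local},
\[ g_w+\bar g\ge2g^*+q^{-i}/r-O\bigl(j/(vr)\bigr). \]
Comparing with Lemma~\ref{switch} gives $q^{-i}=O(j/v)$.
\end{proof}

We can now prove the John--Mitchell conjecture for designs with many points.

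\begin{thm}\label{JM}
Let $r\ge C$ be an integer, let $k\ge2$, and let $v\ge C(rk)^2$. Then every D-optimal design is a regular graph design.
\end{thm}

\begin{proof}
By Theorem~\ref{rep}, the design is equireplicate, so Theorem~\ref{girth} applies. Write $v=q^2x$, so that $x\ge C$ and $\lceil\log_qv\rceil\le3+\log_2x$. If the girth were at most four, we would have $x=O(3+\log_2x)$, which fails when $C$ is large. So the girth is at least six. This means that the design is binary and its concurrences are at most one.
\end{proof}

Combining Theorems~\ref{lp} and~\ref{rep} removes the regularity assumption from the linear programming bound.

\begin{thm}\label{all}
An extremal design with $r\ge C$ and $v\ge C\max\{r,k\}$ is D-optimal among all designs.
\end{thm}

\section{Comparison to previous results}

Cheng and Bailey~\cite{cb} showed that partial geometries, among other designs, are optimal within the class of binary equireplicate designs. Theorem~\ref{all} removes this restriction for the D-criterion, and it also reaches designs of larger diameter.

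\begin{ex}
A partial geometry with parameter $\alpha$ is extremal of type $(3,\alpha)$. A net has $v=k^2$ and $r\le k+1$, so every net with sufficiently large $r$ is D-optimal.

Generalized quadrangles, hexagons and octagons are extremal of types $(3,1)$, $(5,1)$ and $(7,1)$. A quadrangle has $v=k(1+q)$, and a thick one satisfies Higman's inequality $r-1\le(k-1)^2$. The other two have $v\ge k(1+q+q^2)$. Hence all thick generalized quadrangles, hexagons and octagons with sufficiently large $r$ are D-optimal.
\end{ex}

The $t$-optimal graphs in~\cite{bls,cheng81,pr} are either nearly trees or dense. We obtain families lying between these extremes.

\begin{ex}
Let $G$ be the incidence graph of a generalized $m$-gon of order $(d-1,d-1)$, where $m\in\{3,4,6\}$. Such a graph exists whenever $d-1$ is a prime power, and it has $n\ge2(d^2-d+1)$ vertices. Regard $G$ as a design with $k=2$. Its subdivision has girth $4m$, and each vertex of $G$ is joined to each edge of $G$ by a unique path of length at most $2m-1$ in the subdivision. So the design is extremal of type $(2m-1,1)$. By Theorem~\ref{all}, if $d$ is sufficiently large, then $G$ has the most spanning trees among all multigraphs with the same numbers of vertices and edges.
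\end{ex}

McKay~\cite{mckay} proved that, for fixed $d\ge3$, a $d$-regular graph on $n$ vertices has at most a constant times
\[ \frac{\log n}n\left(\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}\right)^{n} \]
spanning trees. By Theorem~\ref{boesch}, for integers $d\ge C$ and large $n$, the same bound holds for every graph of average degree $d$. By Theorem~\ref{girth}, the maximizers have girth at least $\log_{d-1}n-\log_{d-1}\log n-O(1)$, which is asymptotically half of what the Moore bound allows.

\end{document}
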